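\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ab{(\mathbf{ab})}
\def\ac{(\mathbf{ac})}
\def\dep{(\mathbf{dep})}
\def\ed{(\mathbf{ed})}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\yy{\boldsymbol{y}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
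\DeclareMathOperator{\Tor}{Tor}
\begin{document}
\title{On the depth formula over Gorenstein rings of regularity three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper determines which standard graded Gorenstein normal domains of regularity three over the complex numbers satisfy the depth formula, or equivalently, are AB rings. Apart from the rings of codimension at most four and those not defined by quadrics, they are exactly the ones with an embedded deformation. For example, the canonical ring of a nonhyperelliptic curve of genus at least eleven satisfies the depth formula if and only if the curve is trigonal or bielliptic. The depth formula, which holds for Gorenstein rational singularities of dimension at most three, turns out to fail for a cyclic quotient singularity of dimension four and for a generic determinantal ring.
\end{abstract}
\maketitle

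\section{Introduction}

In this paper rings are commutative and noetherian, and modules are finitely generated. A {\em graded ring} is a standard graded $\C$-algebra. We always present it as $R=S/I$, where $S$ is a polynomial ring and $I$ contains no nonzero linear form. We attribute to $R$ the properties of its localization at the irrelevant maximal ideal.

A local ring $R$ satisfies $\dep$ if the {\em depth formula}
$$
\depth(M\otimes_RN)=\depth M+\depth N-\depth R
$$
holds for all nonzero modules $M,N$ with $\Tor^R_{>0}(M,N)=0$. It satisfies {\em Auslander's condition} $\ac$ if for each module $M$ there is an integer $b$ such that $\Ext_R^{\gg0}(M,N)=0$ implies $\Ext_R^{>b}(M,N)=0$. A Gorenstein local ring for which $b$ can be chosen independently of $M$ is called an {\em AB ring} \cite{HJ}. Christensen and Jorgensen \cite{CJ} show that AB rings satisfy $\dep$. Kimura, Lyle, Otake and Takahashi \cite[Theorem 1.2]{KLOT} prove the converse for Gorenstein rings of positive dimension. So deciding which Gorenstein singularities satisfy the depth formula amounts to recognizing AB rings.

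Complete intersections, Gorenstein rings of minimal multiplicity \cite{HJ} and Gorenstein rings of codimension at most four \cite{S} are AB. In particular, so is every Gorenstein graded ring of Castelnuovo--Mumford regularity at most two. The next case is that of {\em regularity three}, where the $h$-vector is $(1,n,n,1)$ and $n$ is the codimension. Here Jorgensen and \c{S}ega \cite{JS} find an artinian ring with $n=5$ that is not AB. In \cite{KLOT} such an artinian ring is lifted to unique factorization domains with isolated singularities and nonreduced completions, and further non-AB phenomena are found by Lyle and Nasseh \cite{LN}. All of these rings are built for the purpose, and they give no way of telling whether a given ring is AB.

Our main result is such a criterion. We say that a graded ring $R=S/I$ satisfies $\ed$ if it has an {\em embedded deformation} by a quadric, that is, $I=J+(f)$ for a homogeneous ideal $J$ and a quadric $f$ that is regular on $S/J$.

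\begin{thm}\label{main}
Let $R=S/I$ be a Gorenstein graded ring of regularity three and codimension $n\ge5$. Suppose that $\pd_{S/(q)}R<\infty$ for some nonzero quadric $q\in I$. Then
$$
\text{$R$ is an AB ring}\iff\text{$R$ satisfies $\ac$}\iff\text{$R$ satisfies $\ed$}.
$$
If $\dim R>0$, these conditions are also equivalent to $\dep$.
\end{thm}

The hypothesis on $q$ holds, for instance, if $R$ has an exact pair of linear zerodivisors. For normal domains it can be removed, and we obtain a complete classification.

\begin{thm}\label{normal}
Let $R=S/I$ be a Gorenstein graded normal domain of regularity three. Then $R$ satisfies $\dep$, or equivalently is an AB ring, if and only if one of the following holds.
\begin{enumerate}[\rm(1)]
\item The codimension of $R$ is at most four.
\item The ideal $I$ is not generated by quadrics.
\item The ring $R$ satisfies $\ed$.
\end{enumerate}
\end{thm}

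This covers the homogeneous coordinate rings of canonical curves, of smooth K3 surfaces, and of smooth anticanonically embedded Fano threefolds. For curves the answer can be stated in classical terms.

\begin{cor}\label{curve}
Let $C$ be a smooth nonhyperelliptic complex projective curve of genus $g$. The canonical ring of $C$ satisfies $\dep$ if and only if $g\le6$, or $C$ is trigonal, or $C$ is bielliptic, or $g\le10$ and $C$ is a quadric section of an anticanonically embedded del Pezzo surface with at most rational double points.
\end{cor}

A ring whose quadrics have only linear relations does not satisfy $\ed$. Hence the depth formula fails over some of the most familiar rings of invariant theory. The first assertion below follows quickly from known results; we include it because it shows that the dimension in (2a) is the least possible.

\begin{cor}\label{rational}
\begin{enumerate}[\rm(1)]
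\item Let $R$ be a Gorenstein local ring essentially of finite type over $\C$ with a rational singularity. If $\dim R\le3$, then $R$ satisfies $\dep$.
\item The following Gorenstein rings have isolated rational singularities. None of them satisfies $\dep$ or $\ac$, and neither do their completions.
\begin{enumerate}[\rm(a)]
\item The invariant ring $\C[x_1,\dots,x_4]^{\mu_4}$ of the fourth roots of unity acting as scalars.
\item The invariant ring $\C[x_1,\dots,x_6]^{\{\pm1\}}$.
\item The determinantal ring $\C[X]/I_2(X)$ of a generic $4\times4$ matrix $X$.
\item The coordinate ring of the spinor tenfold in $\PP^{15}$, which is a unique factorization domain.
\end{enumerate}
\end{enumerate}
\end{cor}

The proof of Theorem \ref{main} turns on multiplication by the class of $q$ in Koszul homology. If it annihilates few classes of quadrics, then $R$ lifts from $S/(q)$ to $S$. Otherwise, the periodic complex given by a matrix factorization of $q$ can be deformed so that, to first order, its $m$th differential degenerates along a hypersurface which moves linearly with $m$. Modules of length two then have Tor that vanishes eventually but not in a prescribed degree. Testing a nonperiodic linear resolution against small modules is the idea of \cite{JS}, whose resolutions go back to Gasharov and Peeva \cite{GP}. What is new here is that the absence of an embedded deformation forces such a resolution to exist.

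Section 2 contains the lifting criterion, and Section 3 the deformation. In Section 4 we treat canonical curves, prove the four results above, and say what remains uncovered.

\section{Embedded deformations and Koszul homology}

We begin with two lemmas on reduction modulo regular sequences.

\begin{lem}\label{reg}
Let $(R,\m)$ be a Gorenstein local ring and $x\in\m$ a regular element.
\begin{enumerate}[\rm(1)]
\item The ring $R$ is AB if and only if $R/(x)$ is AB.
\item If $R$ satisfies $\ac$, then so does $R/(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is \cite[Proposition 3.3(1)]{HJ}. For $R/(x)$-modules $M,N$ there are exact sequences
$$
\Ext^i_{R/(x)}(M,N)\to\Ext^i_R(M,N)\to\Ext^{i-1}_{R/(x)}(M,N)\to\Ext^{i+1}_{R/(x)}(M,N).
$$
So if the last nonzero $\Ext_{R/(x)}(M,N)$ is in degree $t$, then the last nonzero $\Ext_R(M,N)$ is in degree $t+1$. This proves (2).
\end{proof}

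\begin{dfn}
Let $R=S/I$ be a graded ring. We identify $I_2$ with the component $\Tor_1^S(R,\C)_2$ of the Koszul homology algebra $\Tor^S(R,\C)$, and write $[f]$ for the class of $f\in I_2$. For $q\in I_2$ we put
$$
Z(q)=\{f\in I_2\mid[q][f]=0\text{ in }\Tor_2^S(R,\C)_4\}.
$$
This is a vector space containing $q$.
\end{dfn}

\begin{lem}\label{section}
Let $R=S/I$ be a graded ring and $\yy$ an $R$-regular sequence of linear forms. Write $\bar S=S/(\yy)$ and $\bar R=R/(\yy)=\bar S/\bar I$. Then $I_2\to\bar I_2$ is bijective. For each nonzero $q\in I_2$ one has $\dim Z(q)=\dim Z(\bar q)$ and $\pd_{S/(q)}R=\pd_{\bar S/(\bar q)}\bar R$.
\end{lem}

\begin{proof}
As $\yy$ is regular on $S$ and on $R$, the natural map of graded algebras $\Tor^S(R,\C)\to\Tor^{\bar S}(\bar R,\C)$ is an isomorphism. This gives the bijection and the first equality. Since $\bar q\ne0$, the sequence $\yy,q$ is $S$-regular, so that $\yy$ is regular on $S/(q)$. Hence a minimal free resolution of $R$ over $S/(q)$ reduces modulo $\yy$ to one of $\bar R$ over $\bar S/(\bar q)$.
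\end{proof}

For the rest of this section, $R=S/I$ is a Gorenstein graded ring of regularity three and codimension $n\ge5$.

\begin{lem}\label{shape}
Let $q\in I_2$ be nonzero, put $P=S/(q)$, and suppose that $\pd_PR<\infty$. Let $F$ be the minimal graded $P$-free resolution of $R$. Then $\Ext_P^i(R,P)=0$ for $i<n-1$, and $F_i$ is generated in degree $i+1$ for $1\le i\le n-2$. In particular, $I$ is generated by quadrics.
\end{lem}

\begin{proof}
The rings $P$ and $R$ are Cohen--Macaulay and $\dim P-\dim R=n-1$. So $R$ is a perfect $P$-module of grade $n-1$, which gives the first assertion. With $e=\dim S$, the $a$-invariants of the Gorenstein rings $P$ and $R$ are $2-e$ and $3-e+n$. Thus $\Ext_P^{n-1}(R,P)\cong R(n+1)$, and therefore $F_i\cong\Hom_P(F_{n-1-i},P(-n-1))$ for all $i$. For $i\ge1$ the generators of $F_i$ have degree at least $i+1$. For $1\le i\le n-2$, the isomorphism then shows that they have degree at most $(n+1)-(n-i)=i+1$.
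\end{proof}

\begin{lem}\label{general}
Suppose that $R$ is artinian and that $\pd_{S/(q)}R<\infty$ for some nonzero $q\in I_2$. Then there is such a $q$ which is a nondegenerate quadratic form.
\end{lem}

\begin{proof}
For nonzero $q\in I_2$ the ring $S/(q)$ has depth $n-1$. So $\pd_{S/(q)}R<\infty$ if and only if $\Tor_n^{S/(q)}(R,\C)=0$. Tate's resolution \cite{T} of $\C$ over $S/(q)$ is the Koszul complex with one variable of degree two adjoined. Tensoring it with $R$ gives a complex of finite-dimensional vector spaces which do not depend on $q$, with differential depending polynomially on $q$. Hence the finiteness of $\pd_{S/(q)}R$ is an open condition on $q$. By Lemma \ref{shape} the linear system $I_2$ has no base points, so its general member is nondegenerate by Bertini's theorem.
\end{proof}

The next proposition is the lifting criterion. Its proof uses the operators of Eisenbud \cite{E}.

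\begin{prop}\label{lift}
Let $q\in I_2$ be irreducible with $\pd_{S/(q)}R<\infty$. If $\dim Z(q)\le2$, then $R$ satisfies $\ed$.
\end{prop}

\begin{proof}
Let $P$ and $F$ be as in Lemma \ref{shape}. Lift $F$ to graded free $S$-modules $\widetilde F_i$ and homogeneous maps $\partial_i:\widetilde F_i\to\widetilde F_{i-1}$. Write $\partial_{i-1}\partial_i=qt_i$, where $t_i:\widetilde F_i\to\widetilde F_{i-2}$ has degree $-2$. As $q$ is $S$-regular, $t_{i-1}\partial_i=\partial_{i-2}t_i$ for all $i$. Since $n\ge5$, the modules $\widetilde F_1,\widetilde F_2,\widetilde F_3$ are generated in degrees $2,3,4$. Thus $t_2$ is a row of linear forms and $t_3$ is a matrix of scalars.

We first show that $\rank t_3\le1$. Consider the complex $G$ of free $S$-modules given by
$$
G_i=\widetilde F_i\oplus\widetilde F_{i-1}(-2),\qquad(x,y)\longmapsto(\partial x+qy,\,-tx-\partial y).
$$
Sending $(x,y)$ to the class of $x$ defines a surjective chain map $G\to F$. Its kernel is acyclic, because a cycle of the form $(qx,y)$ has $y=-\partial x$ and is the boundary of $(0,x)$. So $G$ is an $S$-free resolution of $R$, and $\Tor_2^S(R,\C)_4$ is the cokernel of the scalar matrix $t_3$. Its dimension is $\dim I_2-1-\rank t_3$. Multiplication by $[q]$ embeds $I_2/Z(q)$ in this space, whence $\rank t_3\le\dim Z(q)-1\le1$.

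Suppose that $\rank t_3=1$. Write $t_3=vu$ with a nonzero column $v$ and a nonzero row $u$ of scalars. The quadric $g=\partial_1v$ is nonzero in $P$, and $t_2\partial_3=\partial_1t_3=gu$. Composing with $\partial_4$ gives $g\cdot u\partial_4=0$ over $P$. As $P$ is a domain, $u$ is a cocycle in $\Hom_P(F_3,P)$. It is a coboundary, since $3<n-1$. This contradicts the minimality of $F$.

Hence $t_3=0$, and $t_2\partial_3=0$. As $\Ext_P^2(R,P)=0$, there is a row $\lambda$ of scalars with $t_2=\lambda\partial_2$ over $P$. Both sides are rows of linear forms, so the equality holds over $S$. Then $\partial'=\partial_1-q\lambda$ satisfies $\partial'\partial_2=0$. Let $J$ be the image of $\partial'$, so that $I=J+(q)$. If $qs=\partial'(y)$ for some $s\in S$ and $y\in\widetilde F_1$, the exactness of $F$ gives $y=\partial_2z+qy'$ for some $z,y'$. It follows that $s=\partial'(y')\in J$. Thus $q$ is regular on $S/J$.
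\end{proof}

\begin{prop}\label{easy}
If $R$ satisfies $\ed$, then $R$ is an AB ring and $\Tor_2^S(R,\C)_4\ne0$.
\end{prop}

\begin{proof}
Write $I=J+(f)$ as in the definition. The ring $S/J$ is Gorenstein with $h$-vector $(1,n-1,1)$, so its multiplicity exceeds its codimension by two. It is AB by \cite[Theorem 3.6]{HJ}, and so is $R$ by Lemma \ref{reg}(1). The minimal $S$-free resolution of $R$ is the tensor product of that of $S/J$ with the Koszul complex on $f$. Since $\dim I_2=\binom n2>1$, the ideal $J$ contains a nonzero quadric. The second assertion follows.
\end{proof}

\section{On the deformation of a matrix factorization}

In this section $A=S/I$ is an artinian Gorenstein graded ring with Hilbert function $(1,n,n,1)$, where $n\ge5$. We fix a nondegenerate quadric $q\in I_2$ with $\pd_{S/(q)}A<\infty$, and choose the variables of $S$ so that $q=x_1^2+\dots+x_n^2$. We identify $A_1$ with $S_1$. Our aim is the following theorem.

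\begin{thm}\label{fail}
If $\dim Z(q)\ge3$, then $A$ does not satisfy $\ac$.
\end{thm}

Let $\Cl$ be the Clifford algebra, generated by odd elements $\gamma_1,\dots,\gamma_n$ with $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. Let $V=V_0\oplus V_1$ be a simple $\mathbb Z/2$-graded $\Cl$-module, and read the index of $V_m$ modulo two. Since $\gamma_1$ is invertible, $\dim V_0=\dim V_1$. Put $d=\sum_ix_i\gamma_i$, so that $d^2=q$. Thus $d$ is a matrix factorization of $q$ and defines an exact complex of free $S/(q)$-modules, unbounded in both directions \cite{E}. As $A$ has finite projective dimension over $S/(q)$, the complex
\begin{equation}\label{periodic}
\cdots\xrightarrow{d}C_{m+1}\xrightarrow{d}C_m\xrightarrow{d}C_{m-1}\xrightarrow{d}\cdots,\qquad C_m=A(-m)\otimes V_m,
\end{equation}
is exact as well.

The first lemma attaches a first order deformation of \eqref{periodic} to each element of $Z(q)$.

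\begin{lem}\label{first}
To each $f\in Z(q)$ one can assign odd elements $u,w\in S_1\otimes\Cl$, depending linearly on $f$, with the following properties.
\begin{enumerate}[\rm(1)]
\item One has $dw+wd=2f$ in $S\otimes\Cl$.
\item The elements $h_m=u+mw$ satisfy $h_md+dh_{m+1}=0$ in $A\otimes\Cl$ for all integers $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Cl$ with the exterior algebra $\Lambda$ on the $\gamma_i$ by sending $\gamma_{i_1}\cdots\gamma_{i_r}$ to $\gamma_{i_1}\wedge\dots\wedge\gamma_{i_r}$ for $i_1<\dots<i_r$. Then $A\otimes\Lambda$ is the Koszul complex of $A$, with the differential $\iota$ given by $\iota(\gamma_i)=x_i$. Checking on monomials, we see that $dg+gd=2\iota(g)$ for every odd element $g$ of $S\otimes\Cl$.

Write $f=\sum f_{ij}x_ix_j$ with $f_{ij}=f_{ji}$, and put $w=\sum f_{ij}x_i\gamma_j$. Then $\iota(w)=f$, which gives (1), and $dw=f+d\wedge w$. In $A\otimes\Lambda$ the elements $d$ and $w$ are cycles representing $[q]$ and $[f]$. Since $[q][f]=0$, we can choose $u\in A_1\otimes\Lambda^3$, linearly in $f$, such that $d\wedge w=-2\iota(u)$. Hence $du+ud+dw=0$ in $A\otimes\Cl$, and there
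$$
h_md+dh_{m+1}=(du+ud+dw)+m(dw+wd)=2mf=0.\qedhere
$$
\end{proof}

The second lemma shows that at most one equation obstructs such deformations. Consider the quadratic map
$$
\mu:(A_1\otimes\Hom(V_1,V_0))\oplus(A_1\otimes\Hom(V_0,V_1))\to A_2\otimes\End(V_0),\qquad(\delta_1,\delta_2)\mapsto\delta_1\delta_2.
$$

\begin{lem}\label{obstruction}
The derivative of $\mu$ at $(d,d)$ has a cokernel of dimension at most one.
\end{lem}

\begin{proof}
The derivative sends $(h,h')$ to $hd+dh'$. The trace and the perfect pairing $A_1\times A_2\to A_3\cong\C$ identify the dual of its cokernel with the space of those $g\in A_1\otimes\End(V_0)$ for which $dg=0$ and $gd=0$ over $A$.

Take such an element $g$. The exactness of \eqref{periodic} gives $g=da$ with $a\in\Hom_\C(V_0,V_1)$. Then $d(ad)=0$, so exactness gives $ad=db$ with $b\in\Hom_\C(V_1,V_0)$. This is an equality of matrices of linear forms, and hence holds over $S$. Multiplying by $d$ on both sides and cancelling $q$, we get $da=bd$. Thus $(a,b)$ is an odd endomorphism of $V$ commuting with every $\gamma_i$, and it determines $g$. Since $V$ is simple, a nonzero endomorphism of this kind is invertible. The quotient of two of them is an even endomorphism of $V$, which is a scalar by Schur's lemma. So they form a space of dimension at most one.
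\end{proof}

Put $O=\C[\![\eps]\!]$. We can now integrate one of the deformations of Lemma \ref{first}.

\begin{lem}\label{arc}
Suppose that $\dim Z(q)\ge3$. Then there are $f\in Z(q)\setminus\C q$, an integer $a\ge1$ and an exact sequence of graded free $A\otimes O$-modules
$$
\cdots\xrightarrow{\delta_3}C_2\otimes O\xrightarrow{\delta_2}C_1\otimes O\xrightarrow{\delta_1}C_0\otimes O
$$
such that $\delta_m\equiv d+\eps^ah_m$ modulo $\eps^{a+1}$ for all $m\ge1$, where the $h_m$ are attached to $f$ as in Lemma \ref{first}.
\end{lem}

\begin{proof}
Let $\pi$ be a linear projection of the target of $\mu$ onto the image of the derivative of $\mu$ at $(d,d)$. The scheme $Y'=\{\pi\mu=0\}$ is smooth at $(d,d)$, and its tangent space $T$ is the kernel of that derivative. By Lemma \ref{obstruction}, the subscheme $Y=\{\mu=0\}$ of $Y'$ is defined by at most one equation.

Choose a plane $E\subseteq Z(q)$ with $q\notin E$. By Lemma \ref{first}, the rule $f\mapsto(h_1,h_2)$ is a linear map $E\to T$. As $Y'$ is smooth at $(d,d)$, this map is the derivative of a morphism to $Y'$ from the formal completion of $E$ at the origin. The equation of $Y$ pulls back to a nonunit in a power series ring in two variables, and so vanishes along a nonconstant formal arc in $E$. Let $\eps^af$ be the leading term of this arc; then $f\notin\C q$. Its image in $Y$ is a pair $(\delta_1,\delta_2)$ with $\delta_1\delta_2=0$ and the required congruences.

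Suppose that $\delta_1,\dots,\delta_m$ have been constructed, where $m\ge2$, and that $\delta_{m-1}\delta_m=0$. The maps $\delta_m,\delta_{m-1}$ form a complex of finite free $O$-modules which is exact modulo $\eps$. Comparing ranks, we see that this complex is exact and that the image of $\delta_m$ is a direct summand over $O$. Hence the kernel of $\delta_m$ surjects, in each degree, onto the kernel of its reduction modulo $\eps^{a+1}$. The columns of $d+\eps^ah_{m+1}$ lie in the latter kernel by Lemma \ref{first}(2). Homogeneous lifts of them form a map $\delta_{m+1}$ with $\delta_m\delta_{m+1}=0$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Take $f$, $a$ and $\delta_m$ as in Lemma \ref{arc}, and let $\K$ be an algebraic closure of the fraction field of $O$. Over $A\otimes\K$, the $\delta_m$ form a free resolution of $M=\coker\delta_1$. For a nonzero $p\in\K^n$, let $B_p$ be $\K[t]/(t^2)$, on which $x_i$ acts as $p_it$. Write $\delta_m(p)$ for the square matrix obtained by evaluating the linear entries of $\delta_m$ at $p$. Then
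\begin{equation}\label{tor}
\Tor_m^{A\otimes\K}(M,B_p)\cong\ker\delta_m(p)\oplus\coker\delta_{m+1}(p)\qquad\text{for }m\ge1.
\end{equation}
We shall find, for infinitely many $m$, a point $p$ such that $\det\delta_m(p)=0$ while $\det\delta_j(p)\ne0$ for all $j\gg0$.

As $q$ is irreducible and $f\notin\C q$, there is $p^0\in\C^n$ with $q(p^0)=0$ and $c:=2f(p^0)\ne0$. Choose $v\in\C^n$ with $\sum_ip^0_iv_i=1/2$. The operators $D=d(p^0)$ and $D'=d(v)$ on $V$ satisfy $D^2=0$ and $DD'+D'D=1$. So the kernel $W=W_0\oplus W_1$ of $D$ is equal to its image, and $D$ induces isomorphisms $V_{m-1}/W_{m-1}\to W_m$. Put $b_m=\dim W_m$, and note that $b_0+b_1>0$.

Let $s$ be an indeterminate and $p(s)=p^0+\eps^asv$. Over $O[s]$ we have
$$
\delta_m(p(s))\equiv D+\eps^a\bigl(sD'+u(p^0)+m\,w(p^0)\bigr)\pmod{\eps^{a+1}}.
$$
Choose a basis of $V_m$ containing one of $W_m$. The $b_m$ columns corresponding to $W_m$ are divisible by $\eps^a$, so that $g_m(s)=\eps^{-ab_m}\det\delta_m(p(s))$ lies in $O[s]$. Modulo $\eps$, the other columns form a basis of $W_{m-1}$. Hence the reduction of $g_m(s)$ is a nonzero scalar multiple of the determinant of the map $W_m\to V_{m-1}/W_{m-1}$ induced by $sD'+u(p^0)+m\,w(p^0)$.

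We compose this map with $D$. For $z\in W$ we have $DD'z=z$, and $Dw(p^0)z=cz$ by Lemma \ref{first}(1). Let $U_m$ be the endomorphism $Du(p^0)$ of $W_m$, which depends only on the parity of $m$. We obtain
\begin{equation}\label{det}
g_m(s)\equiv c_m\det\bigl((s+cm)\cdot1+U_m\bigr)\pmod\eps,\qquad\text{where }c_m\in\C^\times.
\end{equation}

Now fix any $m\ge1$ with $b_m>0$; there are infinitely many. The right-hand side of \eqref{det} is a nonconstant polynomial, so it has a root $s_0\in\C$. By Weierstrass preparation, $g_m$ has a root $s_1$ in the valuation ring of $\K$ with residue $s_0$. Put $p=p(s_1)$, so that $\det\delta_m(p)=0$. If $\det\delta_j(p)=0$, then \eqref{det} shows that $s_0+cj$ is an eigenvalue of $-U_0$ or $-U_1$. Since $c\ne0$, this happens for only finitely many integers $j$. By \eqref{tor} we conclude that
$$
\Tor_m^{A\otimes\K}(M,B_p)\ne0\qquad\text{and}\qquad\Tor_{\gg0}^{A\otimes\K}(M,B_p)=0.
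$$

It remains to return to $\C$. The ring $A$ is defined over a countable subfield $k_0$ of $\C$. The matrices $\delta_m$ and the countably many points $p$ chosen above are defined over a countable field $k_1$ with $k_0\subseteq k_1\subseteq\K$. There is a $k_0$-embedding $k_1\to\C$, and the vanishing of Tor is unaffected by field extensions. Thus we get one $A$-module $M$ and, for infinitely many $m$, an $A$-module $B$ with $\Tor_m^A(M,B)\ne0=\Tor_{\gg0}^A(M,B)$. As $\Ext_A^j(M,B^\vee)\cong\Tor_j^A(M,B)^\vee$, where $(-)^\vee$ is the Matlis dual, $\ac$ fails for $M$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy}, $\ed$ implies that $R$ is AB, and an AB ring satisfies $\ac$. Assume that $R$ satisfies $\ac$, and let $A$ be the quotient of $R$ by a linear system of parameters. By Lemmas \ref{section} and \ref{general}, we may choose $q$ so that $\pd_{S/(q)}R<\infty$ and its reduction $\bar q$ is nondegenerate. Then $q$ has rank at least $5$, and is irreducible. The ring $A$ satisfies $\ac$ by Lemma \ref{reg}(2). Hence $\dim Z(q)=\dim Z(\bar q)\le2$ by Theorem \ref{fail}, and Proposition \ref{lift} shows that $R$ satisfies $\ed$. The last assertion follows from \cite[Theorem 1.2]{KLOT}.
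\end{proof}

For Theorem \ref{normal} we need two lemmas on curves. In both, $C$ is a smooth nonhyperelliptic curve of genus $g\ge7$ with canonical bundle $K$. Its canonical ring $R=\bigoplus_{m\ge0}H^0(K^m)=S/I$ is Gorenstein of regularity three and codimension $n=g-2$. By Petri's theorem, $I$ is generated by quadrics if and only if $C$ is not trigonal; see \cite[Chapter III]{ACGH}.

\begin{lem}\label{pencil}
If $C$ is not trigonal, then $\pd_{S/(q)}R<\infty$ for some nonzero $q\in I_2$.
\end{lem}

\begin{proof}
There is a line bundle $L$ of degree $g-1$ on $C$ such that both $L$ and $L'=K\otimes L^{-1}$ are globally generated with two-dimensional spaces of sections. This is the consequence of the theorems of Martens and Mumford on which \cite{GL} is based. Let $s_1,s_2$ and $t_1,t_2$ be bases of these spaces. They give exact sequences
$$
0\to L^{-1}\to\OO_C^{\oplus2}\to L\to0,\qquad0\to L'^{-1}\to\OO_C^{\oplus2}\to L'\to0.
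$$
The map $H^0(K^m)^{\oplus2}\to H^0(L\otimes K^m)$ is surjective for every $m$. Indeed, this is clear for $m\le0$. For $m=1$ the source has dimension $2g$, the kernel $H^0(L')$ has dimension $2$, and the target has dimension $2g-2$. For $m\ge2$ we have $H^1(K^m\otimes L^{-1})=0$. The same holds with $L$ and $L'$ interchanged.

Let $x_{ij}\in S_1$ correspond to $s_it_j\in H^0(K)$. Splicing twists of the two sequences and taking sections, we get an exact periodic complex of free $R$-modules whose differentials are alternately
$$
X=\begin{pmatrix}-x_{12}&-x_{22}\\x_{11}&x_{21}\end{pmatrix}\qquad\text{and}\qquad X'=\begin{pmatrix}-x_{21}&-x_{22}\\x_{11}&x_{12}\end{pmatrix}.
$$
Over $S$ these form a matrix factorization of $q=x_{12}x_{21}-x_{11}x_{22}\in I_2$. We have $q\ne0$, because $x_{11}$ is proportional to neither $x_{12}$ nor $x_{21}$. The cokernel $N$ of $X$ over $S/(q)$ has infinite projective dimension, and $\Tor_{>0}^{S/(q)}(N,R)=0$. Over a hypersurface, one of two modules with eventually vanishing Tor has finite projective dimension \cite[Theorem 1.9]{HW}. Hence $\pd_{S/(q)}R<\infty$.
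\end{proof}

\begin{lem}\label{trigonal}
If $C$ is trigonal, then $R$ is an AB ring.
\end{lem}

\begin{proof}
The curve $C$ lies on a rational normal surface scroll of degree $n$, which is arithmetically Cohen--Macaulay. Two general hyperplanes cut the scroll in $n$ independent points of $\PP^{n-1}$. So $R$ has an artinian reduction $A$ in which $x_ix_j=0$ for $i\ne j$, for a suitable basis $x_1,\dots,x_n$ of $A_1$. Since $\dim A_2=n$, the quotient of $A$ by its socle $A_3$ is the fiber product over $\C$ of the rings $\C[x_i]/(x_i^3)$.

This fiber product is a Golod ring \cite{Le}, and its residue field has Poincar\'e series $1/(1-nt)$ \cite{DK}. By \cite{LA}, the Poincar\'e series of $\C$ over $A$ is $1/\rho(t)$, where $\rho(t)=1-nt+t^2$. Gupta \cite[Theorem I]{Gu} shows that an artinian Gorenstein ring whose quotient by the socle is Golod is the image of a hypersurface under a Golod homomorphism. Levin's theorem \cite[Proposition 5.18]{AKM} then says that $(1+t)^n\rho(t)P_M(t)$ is a polynomial for every $A$-module $M$, where $P_M(t)$ is its Poincar\'e series.

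We now argue as in \cite{S}. Suppose that $\Tor^A_{\gg0}(M,N)=0$. Replacing $M$ by a syzygy, we may assume that $\Tor^A_{>0}(M,N)=0$, so that $P_M(t)P_N(t)=P_{M\otimes N}(t)$. The polynomial $\rho$ is irreducible over $\mathbb Q$, and its square does not divide the denominator of this product. Hence one of the two series, say $P_M(t)$, has no pole other than $-1$. A series with nonnegative coefficients and finite radius of convergence has a positive real singularity. Therefore $P_M(t)$ is a polynomial.

Thus eventual vanishing of Tor over $A$ forces one of the two modules to have finite projective dimension, and hence to be free and injective. By Matlis duality, $\Ext_A^{\gg0}(M,N)=0$ implies $\Ext_A^{>0}(M,N)=0$. So $A$ is AB, and Lemma \ref{reg}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Since $R$ is normal and not regular, $\dim R\ge2$. So $\dep$ is equivalent to the AB property by \cite[Theorem 1.2]{KLOT}. In view of \cite{S}, we may assume that $n\ge5$.

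By the Bertini theorem for normality and Serre's criterion, the quotient $\bar R$ of $R$ by $\dim R-2$ general linear forms is a normal domain of dimension two. It is Gorenstein with $a$-invariant one. Hence it is the canonical ring of the smooth curve $C=\Proj\bar R$, which is nonhyperelliptic of genus $n+2\ge7$. The defining ideals of $R$ and $\bar R$ have minimal generators in the same degrees.

If $I$ is not generated by quadrics, then $C$ is trigonal, and $R$ is AB by Lemmas \ref{trigonal} and \ref{reg}(1). If $I$ is generated by quadrics, then $C$ is not trigonal. Lemmas \ref{pencil} and \ref{section} then give a nonzero $q\in I_2$ with $\pd_{S/(q)}R<\infty$. By Theorem \ref{main}, $R$ is AB if and only if it satisfies $\ed$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curve}]
Let $R$ be the canonical ring. By Theorem \ref{normal} and Petri's theorem, it suffices to determine when $R$ satisfies $\ed$, assuming $g\ge7$.

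Suppose that $R=R'/(f)$ as in $\ed$. Since $R$ is a normal domain, so is $R'$. It is Gorenstein with $h$-vector $(1,g-3,1)$ and $a$-invariant $-1$. Thus $X=\Proj R'$ is an anticanonically embedded normal Gorenstein surface of degree $g-1$. By \cite{HiW}, either $X$ is a del Pezzo surface with at most rational double points, in which case $g-1\le9$, or $X$ is a cone over an elliptic curve. In the latter case the quadric $f$ misses the vertex, as $C$ is smooth. Projection from the vertex then shows that $C$ is bielliptic.

Conversely, anticanonical del Pezzo surfaces are arithmetically Cohen--Macaulay, so their quadric sections satisfy $\ed$. Suppose that $\pi:C\to E$ is a double cover of an elliptic curve. Then $\pi_*\OO_C=\OO_E\oplus L^{-1}$ and $K=\pi^*L$ for a line bundle $L$ of degree $g-1$. Hence $R=G[z]/(z^2-b)$, where $G=\bigoplus_{m\ge0}H^0(L^m)$, $\deg z=1$ and $b\in G_2$. So $R$ satisfies $\ed$.
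\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
(1) We may assume that $\dim R>0$. Let $Q$ be a minimal reduction of the maximal ideal $\m$. The Brian\c{c}on--Skoda theorem of Lipman and Teissier \cite{LT} gives $\m^3\subseteq Q$. So $R/Q$ is a complete intersection or a Gorenstein ring of minimal multiplicity, and it is AB by \cite{HJ}. By Lemma \ref{reg}(1) and \cite{CJ}, $R$ satisfies $\dep$.

(2) The four rings are the coordinate rings of the fourth Veronese embedding of $\PP^3$, the second Veronese embedding of $\PP^5$, the Segre embedding of $\PP^3\times\PP^3$, and the spinor tenfold. They are Gorenstein normal domains of regularity three with isolated rational singularities, of codimensions $31$, $15$, $9$ and $5$. In each case $I$ is generated by quadrics whose relations are generated by linear ones; see \cite{Gr} for (a) and (b), \cite{La} for (c), and \cite{Mu} for (d). Thus $\Tor_2^S(R,\C)_4=0$, and $\ed$ fails by Proposition \ref{easy}. By Theorem \ref{normal}, $R$ does not satisfy $\dep$.

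The proof of that theorem shows that Theorem \ref{main} applies to $R$. Hence $\ac$ fails for $R$, and indeed for an artinian reduction $A$ of $R$. The completion of $R$ also has $A$ as an artinian reduction. It satisfies neither $\ac$ nor $\dep$, by Lemma \ref{reg}(2) and \cite[Theorem 1.2]{KLOT}.
\end{proof}

We close with a comment on the limits of the method.

\begin{rem}
Theorem \ref{main} says nothing about a ring which has infinite projective dimension over every quadric hypersurface containing it. Among normal domains of regularity three and codimension at least five, these are the rings not defined by quadrics, and they are AB. We do not classify such rings in the absence of normality.

The assumption on the regularity enters through Lemmas \ref{shape} and \ref{obstruction}. The first order deformation of Lemma \ref{first} exists in any regularity, but the space of obstructions can then be large. We do not know whether, in higher regularity, $\ac$ together with $\pd_{S/(q)}R<\infty$ forces $Z(q)=\C q$.
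\end{rem}

\end{document}
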